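# A moment proof of the scaling limit theorem for non-increasing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haas and Miermont proved that a non-increasing integer-valued Markov chain with rare large jumps converges, after rescaling, to a self-similar Markov process, jointly with its absorption time and with convergence of all moments of that time. We give a short proof of this theorem under its original hypothesis. The main step is a version of Karamata's theorem for the Green operator of the chain. Iterating it gives all the moments of the occupation measure, and this measure determines both the path and the absorption time.

**Keywords:** absorption time; Green operator; method of moments; occupation measure; regular variation; self-similar Markov processes.

## 1. Introduction and main results

Let a Markov chain on $\mathbb Z_+=\{0,1,2,\ldots\}$ start from a large integer $n$ and never move upwards. Suppose that in one step it loses, on average, a fraction of order $n^{-\gamma}$ of its value, for some $\gamma>0$. Haas and Miermont [10] showed that, under a natural regularity assumption, the chain then has a scaling limit on the time scale $n^\gamma$. The limit is one of Lamperti's self-similar Markov processes [14]. Their theorem applies to random walks with a barrier, coalescents, regenerative compositions and Markov branching trees.

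The proof in [10] changes time in the chain and identifies the time-changed limit through a family of stopped exponential martingales. A further decay estimate is then needed for the absorption time. Bertoin and Kortchemski [2] extended the result to non-monotone chains, writing out the case without killing. They embed the chain in continuous time, prove convergence of generators to that of a Lévy process, and invert a time change with the help of Foster–Lyapunov estimates. Bertoin, Curien and Riera [1] obtain a further extension through convergence of semimartingale characteristics.

Our proof rests on the observation that *a monotone path is determined by the time it spends at each level*. It is therefore enough to find the limit of the occupation measure, whose total mass is the absorption time. The moments of this measure are iterates of the Green operator, and one short lemma gives their asymptotics. The chain is never time-changed, no martingale problem or convergence theorem for Markov processes is used, and the absorption time needs no estimate of its own. Killing, drift, slowly varying corrections and multiple absorbing states require no case distinction. The argument does rely on monotonicity, and does not give the extensions in [1, 2].

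Several ingredients have a history. The closest precedent is the work of Iksanov and Möhle [12], who found the limit law of the absorption time of a random walk with a barrier from a recursion for its moments. Computing occupation moments by iterating a Green operator is Kac's method; see [4, 7, 9]. The computation for the limit process is a multivariate form of the one in [6]. Lemma 1 is of the same kind as the transfer theorems for recurrences in the analysis of algorithms; see for instance [13, 15]. The drift bound that we use for tightness is that of [10], and is proved again here. What we add is Lemma 1 in the generality of hypothesis (H) below, and its use to identify the whole path.

**Notation.** We write $x_n\sim y_n$ when $x_n/y_n\to1$. A sequence $f:\mathbb Z_+\to[0,\infty)$ is *regularly varying with index* $\alpha$ if $f(n)\sim n^\alpha \ell(n)$ for a positive slowly varying function $\ell$. The space $\mathcal D$ of càdlàg functions on $[0,\infty)$ carries the Skorokhod $J_1$ topology, and $\mathcal M$ is its closed subset of non-increasing functions with values in $[0,1]$.

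### 1.1. Scaling limits of non-increasing Markov chains

Fix transition probabilities $(p_{n,k},\,0\le k\le n)$, and let $(X_n(i),\,i\ge0)$ be the associated chain started from $n$. The only assumption is the following.

**Hypothesis (H).** There are a positive sequence $(a_n)$, regularly varying with index $\gamma>0$, and a non-zero finite measure $\mu$ on $[0,1]$, such that
$$
a_n\sum_{k=0}^n\Big(1-\frac kn\Big)\,p_{n,k}\,\delta_{k/n}\ \longrightarrow\ \mu\qquad\text{weakly, as } n\to\infty .
$$

For $\lambda>0$, set
$$
\psi(\lambda)=\int_{[0,1]}\frac{1-x^\lambda}{1-x}\,\mu(\mathrm dx),
$$
the integrand being equal to $\lambda$ at $x=1$. This function is positive and non-decreasing. It is the Laplace exponent of a subordinator $\xi$, which is sent to $+\infty$ at rate $\mu(\{0\})$. Put $Z(u)=\exp(-\xi_u)$, so that $\mathbb E[Z(u)^\lambda]=e^{-u\psi(\lambda)}$, and let
$$
c(u)=\int_0^uZ(r)^\gamma\,\mathrm dr,\qquad \sigma=c(\infty),\qquad \zeta=\inf\{u\geq 0:Z(u)=0\}\in(0,\infty].
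$$
The variable $\sigma$ has mean $1/\psi(\gamma)$, hence is finite, and $c$ is an increasing homeomorphism from $[0,\zeta)$ onto $[0,\sigma)$. The limit process $Y$ is defined by
$$
Y(c(u))=Z(u)\quad\text{for }u<\zeta,\qquad Y(t)=0\quad\text{for }t\ge\sigma. \tag{1}
$$
Thus $\sigma$ is the hitting time of $0$ by $Y$. Finally, let $Y_n(t)=X_n(\lfloor a_nt\rfloor)/n$.

**Theorem 1** ([10, Theorem 1]). *Under (H), $Y_n$ converges in distribution to $Y$ in $\mathcal D$.*

For $y\in\mathcal M$, with the convention $0^{-\gamma}=\infty$, define
$$
\rho_y(t)=\inf\Big\{u\ge0:\int_0^uy(r)^{-\gamma}\,\mathrm dr>t\Big\},\qquad \Phi(y)=y\circ\rho_y ,
$$
and let $Z_n=\Phi(Y_n)$.

**Proposition 1** ([10, Proposition 2]). *Under (H), $(Y_n,Z_n)$ converges in distribution to $(Y,Z)$ in $\mathcal D^2$.*

### 1.2. Absorption times

Write $\mathcal A=\{k:p_{k,k}=1\}$, a set that contains $0$, and put
$$
A_n=\inf\{i\ge0:X_n(i)\in\mathcal A\},\qquad \sigma_n=A_n/a_n .
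$$

**Theorem 2** ([10, Theorem 2]). *Under (H), $(Y_n,Z_n,\sigma_n)$ converges in distribution to $(Y,Z,\sigma)$ in $\mathcal D^2\times[0,\infty)$. In addition, $\mathbb E[\sigma_n^p]\to\mathbb E[\sigma^p]$ for every real $p\ge0$, and for integer $p$,*
$$
\mathbb E[\sigma^p]=\frac{p!}{\psi(\gamma)\psi(2\gamma)\cdots\psi(p\gamma)} . \tag{2}
$$

### 1.3. Organization of the paper

Section 2 lists the textbook results that we use and proves the lemma on the Green operator. It also contains a deterministic lemma on time changes, needed only for the statements involving $Z_n$. In Section 3 we prove tightness, compute the moments of the occupation measure, and deduce the three results above. Hypothesis (H) is in force throughout.

## 2. Preliminaries

### 2.1. Classical tools

Besides the theorems of Prokhorov and Skorokhod and the elementary properties of $\mathcal D$, we use three facts.

**(T1) Uniform convergence theorem** [5, Theorem 1.5.2]. If $g:\mathbb Z_+\to[0,\infty)$ is regularly varying with index $\beta>0$, then
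$$
\max_{0\le k\le n}\Big|\frac{g(k)}{g(n)}-\Big(\frac kn\Big)^\beta\Big|\longrightarrow0 .
$$

**(T2) Method of moments** [3, Sections 29 and 30]. Let $V$ be a random vector in $\mathbb R^d$ with $\mathbb E[e^{b|V|}]<\infty$ for some $b>0$. If all mixed moments of $V_n$ converge to those of $V$, then $V_n\to V$ in distribution.

**(T3) Tightness in $\mathcal D$** [8, Chapter 3, Theorem 7.2]. A sequence of $[0,1]$-valued càdlàg processes is tight if, for all $\varepsilon,\eta>0$, there is $\delta>0$ for which each process has the following property with probability at least $1-\eta$: the half-line can be cut into finitely many intervals $[s,t)$, $t\le\infty$, of length greater than $\delta$, on each of which the path oscillates by at most $\varepsilon$.

### 2.2. The Green operator

For $\lambda>0$, let
$$
d_\lambda(k)=k^\lambda-\mathbb E[X_k(1)^\lambda].
$$
This quantity vanishes for $k\in\mathcal A$ and is positive otherwise. Applying (H) to the continuous function $(1-x^\lambda)/(1-x)$ gives
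$$
d_\lambda(n)\sim\psi(\lambda)\,n^\lambda/a_n . \tag{3}
$$
So $d_\lambda$ is regularly varying with index $\lambda-\gamma$, and $\mathcal A$ is finite. By the Markov property, for all $n,m\geq 0$,
$$
\mathbb E\Big[\sum_{i=0}^{m-1}d_\lambda(X_n(i))\Big]=n^\lambda-\mathbb E[X_n(m)^\lambda]. \tag{4}
$$

Each state outside $\mathcal A$ is left for good after a geometric time, so $\mathbb E[A_n]<\infty$. We may therefore define the Green operator
$$
Uf(n)=\mathbb E\Big[\sum_{i=0}^{A_n-1}f(X_n(i))\Big].
$$
It is linear and positive, and $Uf(n)$ involves only the values $f(k)$ with $k\le n$ and $k\notin\mathcal A$. Letting $m\to\infty$ in (4) gives $Ud_\lambda(n)=n^\lambda+O(1)$, since $\mathcal A$ is finite. Hence, by (3),
$$
\frac{Ud_\lambda(n)}{d_\lambda(n)}\sim\frac{a_n}{\psi(\lambda)}\qquad\text{for every }\lambda>0. \tag{5}
$$
The next lemma says that only the index of $d_\lambda$ matters in (5).

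**Lemma 1.** *If $f:\mathbb Z_+\to[0,\infty)$ is regularly varying with index $\alpha>-\gamma$, then*
$$
Uf(n)\sim\frac{a_nf(n)}{\psi(\alpha+\gamma)} .
$$

*Proof.* Let $\lambda=\alpha+\gamma$ and $\beta=\lambda/2$. Set $g=f/d_\beta$ and $h=d_\lambda/d_\beta$ outside $\mathcal A$, and $g=h=0$ on $\mathcal A$. Both sequences are regularly varying with index $\beta>0$. By (T1),
$$
\varepsilon_n:=\max_{0\le k\le n}\Big|\frac{g(k)}{g(n)}-\frac{h(k)}{h(n)}\Big|\longrightarrow0 .
$$
Multiplying by $g(n)d_\beta(k)/f(n)=d_\beta(k)/d_\beta(n)$, we get, for large $n$,
$$
\Big|\frac{f(k)}{f(n)}-\frac{d_\lambda(k)}{d_\lambda(n)}\Big|\le\varepsilon_n\,\frac{d_\beta(k)}{d_\beta(n)},\qquad k\le n,\ k\notin\mathcal A .
$$
Applying $U$ in the variable $k$ yields
$$
\Big|\frac{Uf(n)}{f(n)}-\frac{Ud_\lambda(n)}{d_\lambda(n)}\Big|\le\varepsilon_n\,\frac{Ud_\beta(n)}{d_\beta(n)} .
$$
By (5), the right-hand side is $o(a_n)$, and the second fraction on the left is equivalent to $a_n/\psi(\lambda)$. ∎

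For the deterministic chain $p_{k,k-1}=1$, we have $a_n=n$ and $\psi(\lambda)=\lambda$. Lemma 1 is then Karamata's theorem $\sum_{k\le n}f(k)\sim nf(n)/(\alpha+1)$.

### 2.3. Time changes

For $y\in\mathcal M$ and $x\in[0,1]$, let $H_x(y)=\inf\{t\ge0:y(t)\le x\}$. By monotonicity and right-continuity,
$$
y(t)\le x\iff H_x(y)\le t. \tag{6}
$$
The continuity stated in the next lemma is known; see [11, Section 1.2.1]. We include a short proof.

**Lemma 2.** *The map $\Phi:\mathcal M\to\mathcal M$ is continuous, and $\Phi(Y)=Z$.*

*Proof.* Fix $\varepsilon\in(0,1)$. The function $\theta_y(u)=\int_0^u(y(r)\vee\varepsilon)^{-\gamma}\,\mathrm dr$ is an increasing homeomorphism of $[0,\infty)$. Set $\Phi_\varepsilon(y)=y\circ\theta_y^{-1}$. For $t<\theta_y(H_\varepsilon(y))$, the times $\rho_y(t)$ and $\theta_y^{-1}(t)$ coincide. For other $t$, both are at least $H_\varepsilon(y)$, so $y$ is at most $\varepsilon$ at both. Thus
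$$
\sup_{t\geq 0}|\Phi(y)(t)-\Phi_\varepsilon(y)(t)|\le\varepsilon\qquad\text{for all }y\in\mathcal M,
$$
and it suffices to show that $\Phi_\varepsilon$ is continuous.

Let $y_n\to y$ in $\mathcal M$. There are increasing homeomorphisms $\kappa_n$ of $[0,\infty)$ such that $\kappa_n\to\mathrm{id}$ and $y_n\circ\kappa_n\to y$ locally uniformly. By bounded convergence, $\theta_{y_n}\to\theta_y$ locally uniformly. Hence the homeomorphisms $\tilde\kappa_n=\theta_{y_n}\circ\kappa_n\circ\theta_y^{-1}$ satisfy
$$
\tilde\kappa_n\to\mathrm{id},\qquad \Phi_\varepsilon(y_n)\circ\tilde\kappa_n=y_n\circ\kappa_n\circ\theta_y^{-1}\to\Phi_\varepsilon(y)
$$
locally uniformly. This proves continuity.

Finally, (1) gives $\int_0^{c(u)}Y(t)^{-\gamma}\,\mathrm dt=u$ for $u<\zeta$. So $\rho_Y(u)=c(u)$ for $u<\zeta$, and $\rho_Y(u)=\sigma$ for $u\ge\zeta$. In both cases $Y(\rho_Y(u))=Z(u)$. ∎

## 3. Scaling limits of non-increasing Markov chains

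### 3.1. Tightness

**Lemma 3.** *The sequence $(Y_n,\,n\ge1)$ is tight in $\mathcal D$.*

*Proof.* Take $\lambda=\gamma+1$, so that $d_\lambda$ has index $1$. By (T1) and (3), there is a constant $C$ such that $d_\lambda(k)\le Cn^\lambda/a_n$ for all $n\ge1$ and $k\le n$. Since $\lambda\ge1$, we have $(k-l)^\lambda\le k^\lambda-l^\lambda$ for $0\le l\le k$. Markov's inequality and (4) therefore give, for $k\le n$ and $\varepsilon,\delta>0$,
$$
\mathbb P\big(X_k(\lfloor\delta a_n\rfloor)\le k-\varepsilon n\big)\le C\delta\varepsilon^{-\lambda}. \tag{7}
$$

Let $T_0=0$ and $T_{r+1}=\inf\{i>T_r:X_n(i)\le X_n(T_r)-\varepsilon n\}$, with $T_{r+1}=\infty$ if $T_r=\infty$. Then $T_r=\infty$ for $r>1/\varepsilon$, and $Y_n$ oscillates by at most $\varepsilon$ on each interval $[T_r/a_n,T_{r+1}/a_n)$ with $T_r<\infty$. By (7) and the strong Markov property, the probability that one of these intervals has length at most $\delta$ is at most $C\delta\varepsilon^{-\lambda-1}$. Now apply (T3). ∎

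### 3.2. Moments of the occupation measure

For $y\in\mathcal M$, $s\ge0$ and $j\in\mathbb Z_+$, let
$$
F_j(y,s)=\int_0^sy(t)^j\,\mathrm dt,\qquad\text{so that}\quad F_0(y,s)=s .
$$
These are the moments of the occupation measure of $y$ up to time $s$.

**Lemma 4.** *Every mixed moment of $(F_j(Y_n,\sigma_n),\,j\ge0)$ converges to the corresponding mixed moment of $(F_j(Y,\sigma),\,j\ge0)$. Moreover, (2) holds.*

*Proof.* For $\mathbf j=(j_1,\ldots,j_p)\in\mathbb Z_+^p$, put $|\mathbf j|=j_1+\cdots+j_p$ and
$$
I_{\mathbf j}(y,s)=\int_{0<t_1<\cdots<t_p<s}\ \prod_{r=1}^py(t_r)^{j_r}\,\mathrm dt_1\cdots\mathrm dt_p,\qquad \lambda_r=\sum_{q=r}^p(j_q+\gamma).
$$
The product $F_{j_1}\cdots F_{j_p}$ is the sum of the $I_{\mathbf j'}$ over the $p!$ rearrangements $\mathbf j'$ of $\mathbf j$. So it is enough to prove that
$$
\lim_{n\to\infty}\mathbb E[I_{\mathbf j}(Y_n,\sigma_n)]=\prod_{r=1}^p\frac1{\psi(\lambda_r)}=\mathbb E[I_{\mathbf j}(Y,\sigma)]. \tag{8}
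$$
Formula (2) then follows by taking $\mathbf j=(0,\ldots,0)$.

*The limit process.* Substitute $t_r=c(u_r)$, and use (1) and the independent increments of $\xi$. With $u_0=0$,
$$
\begin{aligned}
\mathbb E[I_{\mathbf j}(Y,\sigma)]
&=\int_{0<u_1<\cdots<u_p}\mathbb E\Big[\prod_{r=1}^pZ(u_r)^{j_r+\gamma}\Big]\,\mathrm du_1\cdots\mathrm du_p\\
&=\int_{0<u_1<\cdots<u_p}\ \prod_{r=1}^pe^{-(u_r-u_{r-1})\psi(\lambda_r)}\,\mathrm du_1\cdots\mathrm du_p .
\end{aligned}
$$
This is the second equality in (8).

*The chain.* Let
$$
S_{\mathbf j}(n)=\mathbb E\Big[\sum_{0\le i_1\le\cdots\le i_p<A_n}\ \prod_{r=1}^pX_n(i_r)^{j_r}\Big],\qquad S_\varnothing(n)=1 .
$$
The Markov property at time $i_1$ shows that $S_{\mathbf j}=Uf$, where $f(k)=k^{j_1}S_{(j_2,\ldots,j_p)}(k)$. It follows by induction on $p$ that
$$
S_{\mathbf j}(n)\sim n^{|\mathbf j|}a_n^p\prod_{r=1}^p\frac1{\psi(\lambda_r)} . \tag{9}
$$
Indeed, the induction hypothesis makes $f$ regularly varying with index $|\mathbf j|+(p-1)\gamma=\lambda_1-\gamma\geq 0$, and Lemma 1 applies.

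To compare sums with integrals, cut $[0,\sigma_n)^p$ into cubes of side $1/a_n$, indexed by $(i_1,\ldots,i_p)$. The integrand of $I_{\mathbf j}(Y_n,\sigma_n)$ is constant on each cube and is at most $1$. Up to a null set, the domain of integration contains the cubes with $i_1<\cdots<i_p$ and is covered by those with $i_1\le\cdots\le i_p$. These two families differ by at most $(p-1)A_n^{p-1}$ cubes, so
$$
0\le\frac{S_{\mathbf j}(n)}{n^{|\mathbf j|}a_n^p}-\mathbb E[I_{\mathbf j}(Y_n,\sigma_n)]\le\frac{(p-1)\,\mathbb E[A_n^{p-1}]}{a_n^p}.
$$
By (9) for the index made of $p-1$ zeros,
$$
\mathbb E[A_n^{p-1}]\le(p-1)!\,S_{(0,\ldots,0)}(n)=O(a_n^{p-1}).
$$
Since $a_n\to\infty$, the error tends to $0$, and (9) gives the first equality in (8). ∎

We have $0\le F_j(Y,\sigma)\le\sigma$, and $\mathbb E[\sigma^p]\le p!/\psi(\gamma)^p$ by (2). Hence $\mathbb E[e^{b\sigma}]<\infty$ for $b<\psi(\gamma)$, and (T2) yields
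$$
\big(F_j(Y_n,\sigma_n),\,0\le j\le d\big)\ \xrightarrow{(d)}\ \big(F_j(Y,\sigma),\,0\le j\le d\big)\qquad\text{for every }d. \tag{10}
$$

### 3.3. Identification of the limit

We now show that
$$
(Y_n,\sigma_n)\ \xrightarrow{(d)}\ (Y,\sigma)\qquad\text{in }\mathcal M\times[0,\infty). \tag{11}
$$
This sequence is tight, by Lemma 3 and the case $d=0$ of (10). Let $(Y',\sigma')$ be a limit in distribution along a subsequence. By Skorokhod's representation theorem, we may take the convergence to be almost sure. Then $Y_n(t)\to Y'(t)$ for all but countably many $t$, which has two consequences.

First, $Y'$ vanishes on $[\sigma',\infty)$, because $Y_n\le(\max\mathcal A)/n$ on $[\sigma_n,\infty)$ and $Y'$ is right-continuous. Second, $F_j(Y_n,\sigma_n)\to F_j(Y',\sigma')$ for every $j$, by bounded convergence. In view of (10),
$$
\big(F_j(Y',\sigma'),\,j\ge0\big)\ \overset{(d)}{=}\ \big(F_j(Y,\sigma),\,j\ge0\big). \tag{12}
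$$

It remains to recover the path from these numbers. Fix $x\in[0,1]$. By the Weierstrass theorem, there are polynomials $Q_m$ that are uniformly bounded on $[0,1]$ and converge pointwise there to $\mathbf 1_{(x,1]}$. If $y\in\mathcal M$ vanishes on $[s,\infty)$, then (6) gives
$$
H_x(y)=\int_0^s\mathbf 1_{\{y(t)>x\}}\,\mathrm dt=\lim_{m\to\infty}\int_0^sQ_m(y(t))\,\mathrm dt .
$$
The right-hand side is a limit of fixed linear combinations of the $F_j(y,s)$, and $s=F_0(y,s)$. So (12) implies that, for all $x_1,\ldots,x_k\in[0,1]$,
$$
\big(\sigma',H_{x_1}(Y'),\ldots,H_{x_k}(Y')\big)\ \overset{(d)}{=}\ \big(\sigma,H_{x_1}(Y),\ldots,H_{x_k}(Y)\big).
$$
By (6) again, $(Y',\sigma')$ and $(Y,\sigma)$ have the same finite-dimensional distributions, hence the same law. This proves (11), and with it Theorem 1. ∎

### 3.4. Absorption times

*Proof of Proposition 1 and Theorem 2.* By Lemma 2, the map $(y,s)\mapsto(y,\Phi(y),s)$ is continuous and sends $(Y,\sigma)$ to $(Y,Z,\sigma)$. Applying it to (11) gives
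$$
(Y_n,Z_n,\sigma_n)\ \xrightarrow{(d)}\ (Y,Z,\sigma).
$$
By Lemma 4, every integer moment of $\sigma_n=F_0(Y_n,\sigma_n)$ is bounded in $n$. Thus $(\sigma_n^p,\,n\geq 1)$ is uniformly integrable for every real $p\ge0$, and $\mathbb E[\sigma_n^p]\to\mathbb E[\sigma^p]$. Formula (2) was proved in Lemma 4. ∎
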